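# A Short Proof of the Outer Bound on the Secrecy Capacity Region of Wiretap Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Wiretap Broadcast Channel (WBC), in which two private messages are sent to two users and must be jointly hidden from an external eavesdropper. Benammar and Piantanida bounded its secrecy capacity region by twelve single-letter inequalities, and used this bound to determine the region for several classes of channels. We give a short proof of the full bound. All twelve inequalities follow from one identity for three sequences, proved by telescoping a single conditional entropy. The Csiszár–Körner sum identity is not needed.

## I. Introduction

Shannon [1] showed that perfect secrecy over a noiseless link requires a key as long as the message. Wyner [2] found that channel noise can take the place of the key, and Csiszár and Körner [3] determined the secrecy capacity for one legitimate receiver and an arbitrary eavesdropper. Their converse rests on a sum identity that compares two output sequences. With two legitimate receivers there are three sequences to compare, and this is the main obstacle to a converse for the WBC.

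### Related works

Ordered WBCs were studied by Ekrem and Ulukus [4] and by Bagherikaram *et al.* [5]. For arbitrary channels, Benammar and Piantanida [6, Theorem 1] proved an outer bound that extends the Nair–El Gamal bound [7] to the setting with an eavesdropper. We know of no other proof of their theorem. Its sum-rate part applies the sum identity to three different pairs of sequences. It also inserts and later removes the eavesdropper's past outputs, and uses a time reversal to cancel the remaining correction terms.

Lapidoth and Wang [8] had used a similar computation for state-dependent broadcast channels. Goldfeld and Permuter [9] transferred converses from that model to the WBC, under an additional stealth requirement. Related three-output expressions occur in the auxiliary receiver bounds of Gohari and Nair [10].

For two sequences, telescoping is a known tool. It underlies the identity of Ahlswede and Csiszár [11, Lemma 4.1] and Kramer's telescoping identity [12], which Hou and Kramer [13] applied to the wiretap channel.

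### Main contributions

We reprove Theorem 1 of [6] with no added assumption on the channel or the codes. The classical telescoping argument follows the entropy of a fixed message while the eavesdropper's symbols are exchanged, one at a time, for those of a legitimate user. Our idea is to append the *other* user's output to the message and to delete one of its symbols at each exchange. That is, we follow

$$H\big(W_1\,Y_{2,i+1}^n \,\big|\, Y_1^{i}\,Z_{i+1}^n\big),\qquad i=0,\dots,n .$$

Each decrement of this quantity is already the desired sum-rate expression plus the entropy of the channel noise, so there are no correction terms to cancel. Omitting the appended output gives the single-rate constraints.

The bound and the choice of auxiliary variables are due to [6]. The contribution here is Lemma 1 and the resulting derivation. The inner bound of [6] and its evaluations for particular channels are not revisited.

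Section II gives the model and the statements, Section III the proofs, and Section IV concludes.

### Notations

We write $x_i^m=(x_i,\dots,x_m)$, which is empty if $i>m$, and $x^m=x_1^m$. For the outputs of user $j$ we write $Y_{j,i}^m$ and $Y_j^m$. Juxtaposed random variables form a tuple, and $\emptyset$ denotes a constant. Throughout, $\{j,k\}=\{1,2\}$.

## II. System Model and Secrecy Capacity Bounds

### A. The Wiretap Broadcast Channel

The channel $P_{Y_1Y_2Z|X}$ has finite alphabets. In a code of length $n$, the messages $W_1,W_2$ are independent and uniform on sets of sizes $M_{1n},M_{2n}$. A possibly stochastic encoder maps them to $X^n$, and user $j$ estimates $W_j$ from $Y_j^n$. The channel is memoryless and has no feedback:

**(M)** Given $X_i$, the triple $(Y_{1,i},Y_{2,i},Z_i)$ has law $P_{Y_1Y_2Z|X}$ and is independent of the messages and of all inputs and outputs at other times.

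Let $P_e^{(n)}$ be the probability that some user errs. A pair $(R_1,R_2)$ of nonnegative rates is *achievable* if some sequence of codes satisfies

$$\liminf_{n\to\infty}\tfrac1n\log M_{jn}\ge R_j\quad(j=1,2),\qquad P_e^{(n)}\to0,\qquad \tfrac1n I(W_1W_2;Z^n)\to0 .$$

The last condition is the form of secrecy used in the proof in [6]. When $\frac1n\log M_{jn}\to R_j$, it is equivalent to the equivocation condition $\liminf\frac1nH(W_1W_2|Z^n)\ge R_1+R_2$ stated there. The *secrecy capacity region* $\mathcal C$ is the closure of the set of achievable pairs.

### B. Outer bound on the secrecy capacity region

**Theorem 1 (Outer bound [6, Theorem 1]).** *Let $\mathcal R$ consist of the rate pairs for which there is a p.m.f.*

$$P_{TV_1V_2U_1U_2S_1S_2}\,P_{X|U_1U_2S_1S_2}\,P_{Y_1Y_2Z|X}$$

*such that, for both $j\in\{1,2\}$ and both choices $(A,V)\in\{(Y_j,V_j),\ (Y_1Y_2,V_1V_2)\}$,*

$$R_j\le I(U_j;A|TV)-I(U_j;Z|TV),\tag{1}$$

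$$R_j\le I(U_j;A|TVU_k)-I(U_j;Z|TVU_k),\tag{2}$$

$$R_1+R_2\le I(X;Y_k|TZV)+I(U_jS_j;A|TV)-I(U_jS_j;ZY_k|TV).\tag{3}$$

*Then $\mathcal C$ is contained in the closure of $\mathcal R$.*

*Proof.* See Section III. ∎

The four instances of (1)–(3) are exactly the twelve inequalities of [6]. The closure is left implicit there: that proof also yields the inequalities up to a vanishing error, with auxiliary alphabets that grow with $n$. See [14] for this convention. The Appendix, which the proof does not use, shows that the closure can be dropped if real-vector-valued auxiliary variables are allowed.

**Corollary 1 (Reduced outer bound [6, Corollary 1]).** *The region $\mathcal C$ is contained in the closure of the set of rate pairs that satisfy, for $j=1,2$,*

$$R_j\le I(U_j;Y_j|TV_j)-I(U_j;Z|TV_j),$$

$$R_1+R_2\le I(X;Y_k|TZV_j)+I(U_j;Y_j|TV_j)-I(U_j;ZY_k|TV_j)$$

*for some p.m.f. $P_{TV_1V_2U_1U_2X}P_{Y_1Y_2Z|X}$.*

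*Proof.* See Section III-E. ∎

## III. Proof of Theorem 1: Outer Bound

### A. An identity for three sequences

**Lemma 1.** *Let $W,N,A^n,B^n,Z^n$ be arbitrary finite random variables. Put $K_i=(N,A^{i-1},Z_{i+1}^n)$ and $L_i=(W,B_{i+1}^n)$. Then*

$$H(WB^n|NZ^n)-H(W|NA^n)=\sum_{i=1}^n\Big[H(B_i|K_iZ_i)+I(L_i;A_i|K_i)-I(L_i;Z_iB_i|K_i)\Big].\tag{4}$$

*Proof.* Let $h_i=H(WB_{i+1}^n|NA^iZ_{i+1}^n)$ for $0\le i\le n$. The left side of (4) is $h_0-h_n$. Moreover,

$$h_{i-1}=H(L_iB_i|K_iZ_i)=H(B_i|K_iZ_i)+H(L_i|K_iZ_iB_i),\qquad h_i=H(L_i|K_iA_i).$$

Hence $h_{i-1}-h_i$ is the $i$-th summand. ∎

For constant $B^n$, this is the classical identity [11, Lemma 4.1].

### B. Auxiliary variables

Take a sequence of codes achieving $(R_1,R_2)$, and define

$$n\epsilon_n=H(W_1|Y_1^n)+H(W_2|Y_2^n)+I(W_1W_2;Z^n).$$

Fano's inequality gives $H(W_j|Y_j^n)\le1+P_e^{(n)}\log M_{jn}$. Since $I(W_j;Y_j^n)\le n\log|\mathcal X|$, it also gives $\log M_{jn}=O(n)$. Together with secrecy, this shows that $\epsilon_n\to0$.

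Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $(X,Y_1,Y_2,Z)$ be the input and outputs at time $J$, and set

$$T=(J,Z_{J+1}^n),\qquad V_j=Y_j^{J-1},\qquad U_j=W_j,\qquad S_j=(Y_{k,J+1}^n,T,V_j).$$

The joint law factors as the theorem requires, by (M) and because $(T,V_1,V_2)$ is a function of $(S_1,S_2)$. The copy of $(T,V_j)$ inside $S_j$ serves only this purpose. It does not affect (3), whose terms are all conditioned on it.

Now fix $j$ and one of the two choices of $(A,V)$. Accordingly, let $A_i$ be $Y_{j,i}$ or $(Y_{1,i},Y_{2,i})$. In both cases $V=A^{J-1}$, and $A^n$ contains $Y_j^n$. Since $T$ contains $J$, conditioning on $T$ averages over the time index.

### C. Single-rate constraints

Apply Lemma 1 with $W=W_j$, $B^n=\emptyset$ and $N\in\{\emptyset,W_k\}$. As $W_j$ is independent of $N$,

$$\begin{aligned}
n\big[I(U_j;A|TVN)-I(U_j;Z|TVN)\big]&=H(W_j|NZ^n)-H(W_j|NA^n)\\
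&\ge H(W_j)-I(W_1W_2;Z^n)-H(W_j|Y_j^n)\\
&\ge\log M_{jn}-n\epsilon_n .
\end{aligned}\tag{5}$$

The bracket is the right side of (1) when $N=\emptyset$, and of (2) when $N=W_k$.

### D. Sum-rate constraints

Apply Lemma 1 with $W=W_j$, $B^n=Y_k^n$ and $N=\emptyset$. By (M),

$$H(Y_k^n|W_1W_2X^nZ^n)=nH(Y_k|XTZV).$$

Subtract this quantity from both sides of (4). The right side becomes $n\Sigma$, where $\Sigma$ is the right side of (3). Thus

$$\begin{aligned}
n\Sigma&=H(W_jY_k^n|Z^n)-H(Y_k^n|W_1W_2X^nZ^n)-H(W_j|A^n)\\
&\overset{(a)}{\ge}H(W_1W_2Y_k^n|Z^n)-H(W_k|Y_k^n)-H(Y_k^n|W_1W_2Z^n)-H(W_j|Y_j^n)\\
&=H(W_1W_2|Z^n)-H(W_1|Y_1^n)-H(W_2|Y_2^n)\\
&=\log(M_{1n}M_{2n})-n\epsilon_n .
\end{aligned}\tag{6}$$

In $(a)$ we write $H(W_jY_k^n|Z^n)=H(W_1W_2Y_k^n|Z^n)-H(W_k|W_jY_k^nZ^n)$ and then remove conditioning from the three subtracted entropies.

The auxiliary variables are the same in all twelve cases. By (5) and (6), the pair with coordinates

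$$r_{jn}=\min\{R_j,\tfrac1n\log M_{jn}\}-\epsilon_n$$

satisfies every constraint, and it converges to $(R_1,R_2)$. If both rates are positive, it lies in $\mathcal R$ for large $n$.

If exactly one rate $R_j$ is zero, let the encoder simulate that message and take $W_j$ constant. Then (1) and (2) have right side zero for this $j$, and we use $r_{jn}=0$ instead. The pair $(0,0)$ lies in $\mathcal R$ with constant auxiliary variables. So the closure of $\mathcal R$ contains every achievable pair, and hence contains $\mathcal C$. ∎

### E. Proof of Corollary 1

We use the selection argument of Lapidoth and Wang [8], which also appears in [6]. Take a pair in $\mathcal R$ with its auxiliary variables, and fix $j$. For $U\in\{U_j,\,U_jS_j\}$ let

$$a(U)=I(U;Y_j|TV_j)-I(U;Z|TV_j),\qquad b(U)=I(X;Y_k|TZV_j)-I(U;Y_k|TZV_j).$$

For $(A,V)=(Y_j,V_j)$, constraints (1) and (3) read

$$R_j\le a(U_j),\qquad R_1+R_2\le a(U_jS_j)+b(U_jS_j).$$

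Let $U_j^\star$ be whichever of $U_j$ and $U_jS_j$ has the larger value of $a$. Since $b(U_j)\ge b(U_jS_j)$, we get $R_j\le a(U_j^\star)$ and $R_1+R_2\le a(U_j^\star)+b(U_j^\star)$. These are the constraints of the corollary for $(T,V_1,V_2,U_1^\star,U_2^\star)$. ∎

## IV. Summary and Discussion

The Benammar–Piantanida outer bound follows from one telescoping sum, and the passage from $n$ letters to one letter is an equality in all twelve constraints. Secrecy is used only to compare equivocations with rates. For any reliable sequence of codes, secure or not, the same computation shows that the right sides of (1), (2) and (3) bound

$$\tfrac1nH(W_j|Z^n),\qquad \tfrac1nH(W_j|W_kZ^n),\qquad \tfrac1nH(W_1W_2|Z^n),$$

respectively, up to a vanishing term.

## Appendix: On the Closure

We show that every pair in the closure of $\mathcal R$ satisfies (1)–(3) exactly, with the required factorization, for some real-vector-valued auxiliary variables. The construction is standard additive secret sharing. A related modular device is used in [14].

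Take pairs in $\mathcal R$ converging to the given pair, together with their p.m.f.s. Call the auxiliary variables $G_1,\dots,G_7$. For nonempty $F\subseteq\{1,\dots,7\}$, let $\pi_F$ be the posterior law of $X$ given $G_F=(G_\ell)_{\ell\in F}$. It is a random point of the probability simplex on $\mathcal X$.

Each right side in (1)–(3) is a linear function of $P_X$ plus a signed sum of terms $H(C|G_F)$, where $C$ is a tuple of outputs. Each such term is the expectation of a fixed continuous function of $\pi_F$. The vector $(X,(\pi_F)_F)$ takes values in a fixed compact set. So along a subsequence its law converges weakly, and the twelve right sides converge with it.

For every $x$ and every continuous $g$,

$$\mathbb E\Big[\big(\mathbf 1\{X=x\}-\pi_F(x)\big)\,g\big((\pi_E)_{E\subseteq F}\big)\Big]=0,$$

and this relation passes to the limit. Under the limit law, $\pi_F$ is therefore the posterior of $X$ given $(\pi_E)_{E\subseteq F}$.

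Draw $(X,(\pi_F)_F)$ from the limit law. Independently for each $E$, draw shares $(\xi_{E,\ell})_{\ell\in E}$ in $(\mathbb R/2\mathbb Z)^{\mathcal X}$, uniformly subject to their sum being $\pi_E$. Define new auxiliary variables $G_\ell=(\xi_{E,\ell})_{E\ni\ell}$.

If $E\subseteq F$, then $G_F$ contains all shares of $\pi_E$. Otherwise it contains a proper subfamily, which is uniform whatever the value of $\pi_E$. Thus $G_F$ determines $(\pi_E)_{E\subseteq F}$ and is conditionally independent of $X$ given this family. Hence the posterior of $X$ given $G_F$ is $\pi_F$.

Generate the outputs from $X$ through the channel. The twelve right sides now equal their limits, so the given pair satisfies all the constraints. Appending $(T,V_j)$ to $S_j$ gives the factorization and changes none of these values. ∎
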